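\documentclass[aip,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Effective field and transmission law for fast solitons crossing
dispersive shock waves of the generalized Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a tall, fast soliton of the equation
$u_t+6u^pu_x+\eps^2u_{xxx}=0$, $1<p<4$, that overtakes a smaller wave $w$,
such as a dispersive shock wave (DSW). Its law of motion is proved, with error
estimates, without integrability or modulation theory. Only bounds on $w$ and
its derivatives are assumed. For $p\ne2$ the effective field is the local mean
of $w$ plus an explicit multiple of its variance, and the law of motion recently
conjectured for this problem does not hold. The passage is also inelastic. The
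soliton speed acquires a correction proportional to $\eps^2\int w_x^3dx$, with a
coefficient that is found in closed form and has the sign of $2-p$. For the DSW
produced by a step, provided it does not dip below the level ahead of it, the
time average of this correction is bounded away from zero independently of
$\eps$. This is a deviation from hydrodynamic reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

The present article takes up a question left open by a line of work in which
narrow solitons are treated as particles moving along a background wave
\cite{El,Kam,KS,Sh}. The model is the generalized Korteweg-de Vries (gKdV)
equation
\begin{equation}\label{gkdv}
u_t+V_0(u)u_x+\eps^2u_{xxx}=0,\qquad V_0(u)=6u^p,
\end{equation}
which is integrable for $p=1$ (KdV) and $p=2$ (mKdV).

This line of work starts from El's description of the edges of a dispersive
shock wave (DSW) \cite{El}. By analytic continuation of the theory of linear
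wave packets, Kamchatnov and Shaykin \cite{KS} arrived at the law
\begin{equation}\label{old}
\frac{dx}{dt}=\frac13V_0(w)+q,\qquad q=\mathrm{const},
\end{equation}
for a soliton on a smooth background $w$. Shaykin \cite{Sh} carried it over to
a fast soliton inside a DSW, replacing $w$ by a smooth effective field. He
derived Eq.~\eqref{old} from integral balances for KdV and mKdV and postulated
it for other $p$. For the latter he proposed the maximum $u_m$ of the initial
pulse as the effective field, and supported this by simulations.

Another approach rests on Whitham's equations. Maiden \emph{et al.}
\cite{Maiden} predicted \emph{hydrodynamic reciprocity}: the incident and
transmitted solitons are related in the same way for a DSW as for a smooth
expansion wave. For KdV this picture was confirmed by inverse scattering
\cite{Abl}. The adiabatic theory of solitons on slowly varying backgrounds is
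classical \cite{Grim,MO}, and the soliton limit of the modulation equations for
non-integrable systems is studied in Refs.~\cite{BMR,Congy}.

The closest rigorous work is that of Martel and Merle \cite{MM}, extended by
Mu\~noz \cite{Mun}, where the background is a single small soliton. For $p=3$,
Ref.~\cite{MM} gives the shifts of both solitons, proves that the collision is
inelastic, and bounds the change of speed between two different powers of the
small parameter. We know of no rigorous treatment of a soliton crossing a DSW in
a non-integrable case.

Here we treat all real $1<p<4$ and an arbitrary background solution $w$. The
results are simplest for a localized pulse, broken or not, which is crossed at
time $t_*$ by a soliton of large speed $V$ and amplitude $A$. The soliton is
displaced, and changes its speed, by
\begin{equation}\label{intro}
\Delta x\simeq\frac{\alpha}{A}\int w\,dx+\frac{\beta-\alpha^2}{A^2}\int w^2dx,
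\qquad
\Delta V\simeq\frac{\kappa}{A^3}\,\frac{d}{dt}\int w^3dx\Big|_{t=t_*},
\end{equation}
with explicit constants $\alpha,\beta,\kappa$. The first formula contains only
conserved quantities, so it needs no information about the DSW. The second
contains a quantity which the Hopf equation conserves and a DSW produces.

The idea is that a tall soliton is narrow even in comparison with one
oscillation of the DSW. It therefore follows the true oscillating field, and
averaging can be postponed to the end. While doing so it exchanges mass with the
background and leaves a shelf behind it (cf.\ Refs.~\cite{KN,MM}). The change of
its speed is too small to be read off an approximate solution, but it can be
found from the energy flux through the shelf. The remainder is controlled in the
weighted norms of Pego and Weinstein \cite{PW}, in which errors do not
accumulate from one oscillation to the next.

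\section{Generalized Korteweg-de Vries equation}

Let $1<p<4$. For $u<0$ the power $u^p$ may be read as $|u|^p$ or as $-|u|^p$. A
soliton of speed $V$ has amplitude $A=[(p+1)(p+2)V/12]^{1/p}$. Measuring $u,x,t$
in units of $A$, $\eps V^{-1/2}$, $\eps V^{-3/2}$, we obtain
\begin{equation}\label{eq}
u_t+(u_{xx}+f(u))_x=0,\qquad f=F',\qquad F(u)=\tfrac12u^2u^p,
\end{equation}
and the soliton becomes $Q(y)=\cosh^{-2/p}(py/2)$. We put
\[
\nu=\frac1p,\quad n=1+2\nu,\quad \sigma=\min(1,p-1),\quad
\gamma=\frac{\sigma}{2p},
\]
\[
I_j=\int Q^jdy=2\nu B(j\nu,\tfrac12),\qquad D=\tfrac14(4\nu-1)I_2>0,
\]
\[
G(w,r)=F(w+r)-F(w)-f(w)r,\qquad N(w,r)=f(w+r)-f(w)-f'(w)r .
\]

A soliton of speed $c$ on a small pedestal $b$ is $U=b+\Phi$, where $\Phi$ is
the even decaying solution of
\begin{equation}\label{Phi}
-\Phi''+c\Phi=f(b+\Phi)-f(b).
\end{equation}
Its mass and momentum are $M=\int\Phi\,dy$ and $P=\frac12\int\Phi^2dy$. The
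operator $L=-\prt_y^2+c-f'(U)$ satisfies $L\Phi'=0$, $L\prt_c\Phi=-\Phi$ and
$L(1+\prt_b\Phi)=c-f'(b)$. These relations and the integral of Eq.~\eqref{Phi}
give
\begin{equation}\label{ids}
M+\prt_bP=-(c-f'(b))\prt_cM,\qquad \int N(b,\Phi)\,dy=(c-f'(b))M .
\end{equation}
We label solitons by a number $q$, setting $c=C(b,q)$, where
\begin{equation}\label{adiab}
C_b=(C-f'(b))\frac{\prt_cM}{\prt_cP},\qquad C(0,q)=q .
\end{equation}
Subscripts $b,q$ denote derivatives in the variables $(b,q)$, whereas
$\prt_b,\prt_c$ refer to the variables $(b,c)$. By Eq.~\eqref{ids},
Eq.~\eqref{adiab} is the usual adiabatic balance of mass and momentum,
$P_b+M=0$. In Appendix A we show that
\begin{align}
C(b,1)&=1+\alpha b+\beta b^2+O(|b|^{2+\sigma/2}),\label{Cexp}\\
M_b&=M_1+M_2b+O(|b|^{1+\sigma/2}),\qquad M_2=6D\kappa\,q^{-\nu-1/2},\label{Mexp}
\end{align}
where $M_1$ is a smooth function of $q$ and
\begin{equation}\label{const}
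\begin{split}
&\alpha=\frac{(\nu-\frac12)I_1}{D},\qquad \beta=\frac34\alpha^2+\frac{n}{2D},\\
&\kappa=\frac16\left[\nu\alpha^3+\frac{3n\alpha}{D}
-\frac{4\nu n\sqrt\pi\,\Gamma(1-\nu)}{D\,\Gamma(\frac12-\nu)}\right].
\end{split}
\end{equation}
Both $\alpha$ and $-1/\Gamma(\frac12-\nu)$ have the sign of $\nu-\frac12$. Hence
\begin{equation}\label{sign}
\operatorname{sgn}\alpha=\operatorname{sgn}\kappa=\operatorname{sgn}(2-p).
\end{equation}
For $p=3/2$ these formulas give $(\alpha,\beta,\kappa)\approx(0.615,1.53,1.57)$,
and for $p=3$ they give $(-3.25,13.7,-21.9)$. For $p=2$ they give $(0,2,0)$, in
agreement with Eq.~\eqref{old}.

Now we specify the background. A DSW of small height $a$ has wavelengths of
order $1/\delta$, where
\[
\delta^2=a^p .
\]
Accordingly, we fix $K\ge1$ and let $w$ be any solution of Eq.~\eqref{eq} on
$0\le t\le T$ such that
\begin{equation}\label{hyp}
\begin{split}
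&|w|\le Ka,\qquad |\prt_x^jw|\le a\delta^j\rho(x)\quad(j=1,\dots,4),\\
&\delta^6\le\rho\le K,\qquad |\rho'|\le K\delta\rho .
\end{split}
\end{equation}
The envelope $\rho$ marks where the oscillations are. For an unlimited wave
train one takes $\rho=K$. The soliton is launched from a flat part of the
background:
\begin{equation}\label{init}
u(x,0)=w(x,0)+\Phi(x-X_0;w_0,1),\qquad w(x,0)=w_0\ \text{ for }|x-X_0|\le1,
\end{equation}
where $\Phi=\Phi(y;b,q)$. We consider solutions with $r=u-w\in C([0,T];H^3)$.

Let $X(t)$ and $q(t)$ be the position and label of the soliton, defined
precisely in Appendix B. We write $y=x-X(t)$ and $\rho=\rho(X(t))$. At first we
work only as long as
\begin{equation}\label{stop}
|q-1|+\sup_x|u-Q(x-X)|<\eta ,
\end{equation}
with a small constant $\eta$. The estimates involve the quantities
\[
\ell=\frac{160}{\sigma}\ln\frac1\delta,\qquad \Lambda=\ln^2\delta,\qquad
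\Delta=a^2\delta^2+a\delta^3,\qquad \|z\|_j=\|e^{\mu y}z\|_{H^j},
\]
where $0<\mu\le\sigma/8$. We write $g\prec g_1$, or $g=O_*(g_1)$, if $|g|$ is at
most $g_1$ times a constant and a fixed power of $\Lambda e^{\mu\ell}$. For
small $\mu$ this factor is smaller than any prescribed positive power of
$1/\delta$. We choose first $\mu$, then $\eta$, and then $\delta$. No constant
depends on $T$. Terms of order $e^{-\sigma\ell/8}=\delta^{20}$ or
$e^{-\mu\Lambda}$ are below all the errors that we keep, and are called
negligible.

\subsection*{The soliton and its shelf}

Fix $\chi\in C_0^\infty(-1,1)$ with $\int\chi=1$ and $\int y\chi=\int y^2\chi=0$.
Put $b_j(t)=\int\prt_x^jw(X+y,t)\chi(y)dy$ and $b=b_0$. By Taylor's formula,
\begin{equation}\label{bj}
b_j=\prt_x^jw(X,t)+O(a\delta^3\rho),\qquad j=0,1,2 .
\end{equation}
We look for the solution in the form
\begin{equation}\label{ansatz}
u=w+R+z,\qquad R=\Phi(y;b,q)+\big[b_1R_1(y;b,q)+b_2R_2(y;q)\big]\chi_\Lambda(y),
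\end{equation}
where the smooth cutoff $\chi_\Lambda$ equals $1$ for $y>-\Lambda$ and $0$ for
$y<-\Lambda-1$. Let a superscript $0$ denote the value at $b=0$. The corrections
are required to vanish as $y\to+\infty$ and to satisfy
\begin{align}
\prt_y\big[\lambda\Phi+LR_1-y(f'(U)-f'(b))\big]&=(C-f'(b))\Phi_b,\label{R1}\\
\prt_y\big[L^0R_2-\tfrac12y^2f'(\Phi^0)\big]&=qR_1^0,\label{R2}
\end{align}
with a suitable $\lambda(b,q)$. To solve Eq.~\eqref{R1}, let $R_o$ be the
bounded odd solution, orthogonal to $\Phi'$, of
\[
LR_o=y(f'(U)-f'(b))+(C-f'(b))\int_0^y\Phi_b\,dy .
\]
It exists because, by Eq.~\eqref{ids}, the scalar product of the right-hand side
with $\Phi'$ is $-(C-f'(b))(M+P_b)=0$. It tends to $\pm M_b/2$ as
$y\to\pm\infty$. Since $L(1+\Phi_b)=C-f'(b)-C_b\Phi$, Eq.~\eqref{R1} is solved by
\begin{equation}\label{R1sol}
R_1=R_o-\tfrac12M_b(1+\Phi_b),\qquad \lambda=-\tfrac12M_bC_b .
\end{equation}
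Moreover $\int\Phi R_1dy=-\frac12M_b(M+P_b)=0$. This is exactly the solvability
condition for
\[
L^0R_2=\tfrac12y^2f'(\Phi^0)-q\int_y^\infty R_1^0dy ,
\]
and we take as $R_2$ the solution orthogonal to $(\Phi^0)'$. The oddness of
$R_o$ gives, as $y\to-\infty$,
\begin{equation}\label{tails}
R_1\simeq-M_b,\qquad R_2\simeq-\int_y^{-y}R_1^0dy\simeq\tfrac12M_1^2-M_1y .
\end{equation}
The limiting forms at both ends are approached at the rate $e^{-\sigma|y|/4}$,
together with their derivatives.

In Appendix B we prove that, as long as Eq.~\eqref{stop} holds,
\begin{equation}\label{rem}
\|z\|_1+\Big(\int_{\max(0,t-1)}^t\|z\|_2^2\,ds\Big)^{1/2}
+|\dot q|+|\dot X-C-\lambda b_1|\prec\Delta\rho .
\end{equation}
This determines the velocity of the soliton. The bound on $\dot q$, however, is
much larger than its systematic drift, which we find next.

\subsection*{Energy balance}

Put
\[
h=-w_{xx}-f(w),\qquad k=r_{xx}+f(w+r)-f(w),\qquad H=\tfrac12r_x^2-G(w,r).
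\]
Then $w_t=h_x$, $r_t=-k_x$ and $h_t=-h_{xxx}-f'(w)h_x$. Differentiation gives,
in the sense of distributions,
\begin{align}
H_t+(r_xk_x-\tfrac12k^2)_x&=-Nh_x,\label{c1}\\
(hr)_t+(hk+h_{xx}r-h_xr_x)_x&=Nh_x,\label{c2}\\
(\tfrac12r^2)_t+(rk-\tfrac12r_x^2-G)_x&=-Nw_x.\label{c3}
\end{align}
The sum of the first two is an exact conservation law. Let $\psi(y)$ increase
smoothly from $0$ to $1$ across the strip $\Sigma=[-\ell-1,-\ell]$, which lies
in the shelf. For $\mathcal E=\int(H+hr)\psi\,dy$ we get
\begin{equation}\label{flux}
\dot{\mathcal E}=-\dot X\int(H+hr)\psi'dy
+\int\Big[(hk-\tfrac12k^2+h_{xx}r-h_xr_x)\psi'-k(r_x\psi')_x\Big]dy .
\end{equation}

In $\Sigma$ the function $\Phi$ is negligible. Eqs.~\eqref{Mexp}, \eqref{bj},
\eqref{tails} and \eqref{rem} give
\begin{equation}\label{shelf}
\begin{split}
r&=-(M_1+M_2w)w_x+\tfrac12M_1^2w_{xx}
+O_*\big((\Delta+a^{2+\sigma/2}\delta)\rho\big),\\
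r_x&=-M_1w_{xx}+O_*(\Delta\rho),\qquad r_{xx},\,k=O_*(\Delta\rho).
\end{split}
\end{equation}
The estimate of $r$ is uniform, that of $r_x$ holds in $L^2(\Sigma)$, and those
of $r_{xx}$ and $k$ hold in $L^2$ over $\Sigma$ and any unit time interval.
Errors in the balance below are accordingly understood after integration over
such intervals.

We have $h=O(a\delta^2)$, $h_x=O(a\delta^3)$ and $h_{xx}=O(a\delta^4)$. Hence the
last integral in Eq.~\eqref{flux} is $O_*(a\delta^2\Delta\rho)$. With the same
accuracy,
\[
G=\tfrac12f'(w)r^2+O(a^{p-1}|r|^3)=\tfrac12M_1^2f'(w)w_x^2
+O_*(a\delta^2\Delta\rho).
\]
Because $p>1$, these errors are small compared with $a^3\delta^3\rho$:
\[
a\delta^2\Delta=a^3\delta^3(\delta+a^{p-1})=O(a^3\delta^{3+2\gamma}),\qquad
a^{\sigma/2}=\delta^{2\gamma}.
\]
So, up to $O_*(a^3\delta^{3+2\gamma}\rho)$, the energy density in the shelf is
\begin{equation}\label{dens}
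\begin{split}
H+hr&\simeq\tfrac12M_1^2\big(w_{xx}^2-f'(w)w_x^2+hw_{xx}\big)-(M_1+M_2w)hw_x\\
&=\Omega_x-\tfrac12M_2w_x^3,
\end{split}
\end{equation}
where
\[
\Omega=\tfrac12(M_1+M_2w)w_x^2+\int_0^w(M_1+M_2s)f(s)\,ds-\tfrac12M_1^2f(w)w_x .
\]
The term $\Omega_x$ does not accumulate. Indeed,
\[
\dot X\int\Omega_x\psi'dy=\frac{d}{dt}\int\Omega\psi'dy-\int\Omega_t\psi'dy ,
\]
and the derivative at fixed $x$ obeys
$\Omega_t\prec a^2\delta^5\rho+a^2\delta^2|\dot q|\prec a\delta^2\Delta\rho$.
Also, $w_x^3$ in $\Sigma$ differs from $w_x^3(X,t)$ by $O_*(a^3\delta^4\rho)$.
Therefore $\mathcal I=\mathcal E+\int\Omega\psi'dy$ satisfies
\begin{equation}\label{Idot}
\dot{\mathcal I}=\tfrac12M_2\dot X\,w_x^3(X,t)+O_*(a^3\delta^{3+2\gamma}\rho).
\end{equation}

It remains to express $\mathcal I$ through $q$. Let
$E(b,q)=\int[\frac12\Phi'^2-G(b,\Phi)]dy$. Eqs.~\eqref{Phi} and \eqref{ids} give
\[
E_b=-CP_b-\int N\,dy=f'(b)M,\qquad E_q(0,q)=-qP_q=-Dq^{2\nu-1/2}.
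\]
Expand $\int H\psi\,dy$ about $(w,r)=(b,\Phi)$. The quadratic terms are
$O_*(a^2\delta^2\rho)$. The linear terms are, up to negligible ones,
\[
-C\int\Phi\,(r-\Phi)\,dy-\int N(b,\Phi)(w-b)\,dy .
\]
Their parts proportional to $b_1$ vanish, since $\int\Phi R_1dy=0$ and
$\int yN\,dy=0$. What is left is $O_*(a\delta^2\rho)$. With the same accuracy,
$\int hr\psi\,dy=-f(b)M$ and $\int\Omega\psi'dy=\int_0^b(M_1+M_2s)f(s)ds$.
Finally,
\[
E(b,q)-f(b)M=E(0,q)-\int_0^bM_b(s,q)f(s)\,ds .
\]
Adding up and using Eq.~\eqref{Mexp}, we obtain
\begin{equation}\label{Ival}
\mathcal I=E(0,q)+\Theta,\qquad \Theta\prec a\delta^2\rho+a^3\delta^{2+2\gamma}.
\end{equation}
We multiply Eq.~\eqref{Idot} by $q^{\nu+1/2}$ and note that
$\dot q\,\Theta\prec a\delta^2\Delta\rho$. The result is
\begin{equation}\label{qdot}
\frac{d}{dt}\Big[\frac{q^{1+3\nu}}{1+3\nu}-\frac{q^{\nu+1/2}\Theta}{D}\Big]
=-3\kappa\,\dot X\,w_x^3(X,t)+O_*(a^3\delta^{3+2\gamma}\rho).
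\end{equation}

\subsection*{The wake of the soliton}

The weighted norms do not see the far wake, so condition \eqref{stop} needs a
separate argument. Fix $0<\theta<\gamma$ and suppose that
\begin{equation}\label{range}
T\le K\delta^{-3},\qquad \int_{X_0}^{X_0+2T}\rho^2dx\le\delta^{-3+\theta}.
\end{equation}
Consider the time interval on which Eq.~\eqref{stop} holds and $|r|\le a$ for
$y\le-\ell$. In this region $G=O(\delta^2r^2)$ and $N=O(a^{p-1}r^2)$. For a
large constant $K_1$, the functional
\[
W=\int(H+K_1\delta^2r^2)(1-\psi)\,dy
\]
is therefore at least $\frac12\int(r_x^2+\delta^2r^2)(1-\psi)dy$. We
differentiate it using Eqs.~\eqref{c1} and \eqref{c3}. The sources contribute
$O(\delta^3W)$, and by Eq.~\eqref{shelf} the flux through $\Sigma$ contributes
$O_*(a^2\delta^4\rho^2)$. As $W(0)$ is negligible, Gronwall's inequality and
Eq.~\eqref{range} give $W\prec a^2\delta^{1+\theta}$. Thus
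\[
\sup_{y\le-\ell-1}r^2=O(W/\delta)\prec a^2\delta^\theta .
\]
In $\Sigma$ we have $r\prec a\delta$. Besides,
$|q-1|\prec\Delta T=O(\delta^{4/p-1}+a)$, which is small because $p<4$. For small
$\mu$, both of the assumed inequalities are thus improved by a factor tending to
zero with $\delta$. By continuity they hold up to $t=T$.

Together with Eqs.~\eqref{ansatz}, \eqref{rem} and the integral of
Eq.~\eqref{qdot}, this proves the following statement.

\begin{theorem}
Let $1<p<4$, $K\ge1$ and $0<\theta<\gamma$. There is $\eta>0$ such that, for all
sufficiently small $\delta$, under conditions \eqref{hyp} and \eqref{init},
\[
u=w+\Phi\big(x-X;w(X,t),q\big)+O(a\delta\rho)\qquad\text{for }x\ge X-\ell ,
\]
where $X(0)=X_0$, $q(0)=1$, and
\begin{align}
\frac{dX}{dt}&=C(w,q)+\lambda(w,q)\,w_x+O(a\delta^2\rho),\label{law1}\\
\frac{q^{1+3\nu}-1}{1+3\nu}&=-3\kappa\int_{X_0}^Xw_x^3\,dX
+O\Big(a^3\delta^{2+\gamma}\Big[1+\delta\int_{X_0}^X\rho\,dx\Big]
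+a\delta^{2-\theta}\big[\rho(X_0)+\rho(X)\big]\Big).\label{law2}
\end{align}
In the last two formulas $w$ and $w_x$ are taken on the path of the soliton.
Under condition \eqref{range} these relations hold on the whole of $[0,T]$. For
arbitrary $T$ they hold as long as Eq.~\eqref{stop} does. The constants depend
only on $p$, $K$ and $\theta$.
\end{theorem}

With $\rho=K$, condition \eqref{range} allows the soliton to cross a number of
oscillations of order $\delta^{-2+\theta}$.

\section{Propagation of gKdV solitons through DSWs}

We substitute Eq.~\eqref{Cexp} into Eq.~\eqref{law1} and integrate
$dX-dt=(1-1/\dot X)dX$. Along the path, $w_x\,dX=dw+O(a\delta^3\rho)dt$. Between
any two points of the path this gives
\begin{equation}\label{path}
\begin{split}
[X-t]_1^2={}&\int\big(\alpha w+(\beta-\alpha^2)w^2\big)dX+\lambda(0,1)[w]_1^2\\
&+O\Big(\int\big(|q-1|+\delta^\gamma(w^2+a^2\rho)\big)dX\Big).
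\end{split}
\end{equation}

\subsection*{The effective field}

Take $\rho=K$ and $T\le\delta^{-3+2\theta}$. By Eq.~\eqref{law2},
$q-1=O(a^3+a\delta^{2-\theta})=o(a^2)$. Consider a stretch of the path that is
much longer than $1/a$, or has equal values of $w$ at its ends. Let $\av{\cdot}$
denote the average in $X$ over this stretch. By Eq.~\eqref{path} the mean
velocity on it is
\begin{equation}\label{mean}
\overline V=1+\alpha\av w+\beta\av{w^2}-\alpha^2\big(\av{w^2}-\av w^2\big)+o(a^2).
\end{equation}
The effective field is the small constant pedestal that gives the same velocity,
$C(w_{\rm eff},1)=\overline V$. Thus
\begin{equation}\label{eff}
w_{\rm eff}=\av w+\frac{\beta-\alpha^2}{\alpha}\big(\av{w^2}-\av w^2\big)+o(a^2),
\qquad p\ne2,
\end{equation}
while $w_{\rm eff}^2=\av{w^2}+o(a^2)$ for mKdV.

With any effective field of order $a$, the law \eqref{old} allows the velocity
to vary only by $O(a^p)$. For $p\neq2$ the true variation is that of
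$\alpha\av w$, which is of order $a$. So Eq.~\eqref{old} fails for tall
solitons, and no choice of a field of the size of the DSW can repair it. For
$p>2$ even the sign differs, since a positive mean level slows the soliton down.

This does not conflict with the simulations of Ref.~\cite{Sh}, which were made
for $p=3/2$ with $u_m/A$ near $1/4$. At $w=1/4$ the two velocity corrections
happen to be close: $f'(w)/3\approx0.18$ and $\alpha w\approx0.15$.

\subsection*{Transmission through a pulse or a step}

We return to the variables of Eq.~\eqref{gkdv} and fix $\eps$. Let $w$ be a
solution on $[0,T]$ such that
\begin{equation}\label{decay}
|\prt_x^j(w-w_\pm)|\le K_0(1+|x|)^{-3}\quad\text{for }\pm x\ge0,\quad
j=0,\dots,4,
\end{equation}
and $w(x,0)=w_-$ for all sufficiently negative $x$. For a smooth, compactly
supported initial disturbance of a constant level, Eq.~\eqref{decay} holds
whenever the nonlinearity is smooth on the range of $w$ \cite{Kato}. This covers
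integer $p$, and other $p$ while $w$ stays away from zero. In the remaining
cases it is an assumption on the background.

A soliton with label $V$ is one that would have speed $V$ after being carried to
the zero pedestal along Eq.~\eqref{adiab}. We launch it from $x=-Vt_*$, where
$0<t_*<T$, and let $V\to\infty$.

In the scaled variables, Eq.~\eqref{hyp} holds with $\delta=V^{-1/2}$ and
$\rho=K_2(1+\delta^2x^2)^{-3/2}+\delta^6$, with constants independent of $V$. The
time interval has length $O(\delta^{-3})$. The integrals of $\rho$ and $\rho^2$
are $O(1/\delta)$, so Eq.~\eqref{range} is satisfied. Theorem 1 gives
$\dot X=1+O(a)$, and hence $\rho=O(\delta^6)$ at both ends of the path.
Eq.~\eqref{law2} becomes
\begin{equation}\label{qT}
q(T)-1=-3\kappa\int w_x^3\,dX+o(a^3\delta^2).
\end{equation}
In the original variables the soliton passes each fixed point at a time tending
to $t_*$. By dominated convergence, the path integral of $w_x^3$ tends to its
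integral over $x$ at $t=t_*$.

If $w_\pm=0$, the same is true of $w^2$. In this case $w=O(a\rho)$ and
$h=O(a\delta^2\rho)$ in the scaled variables. The mass balance
\[
\frac{d}{dt}\int_X^\infty w\,dx=-\dot Xw(X,t)-h(X,t)
\]
then gives $\int w\,dX=\int w(x,0)dx+O(a\delta)$. Eq.~\eqref{law2} gives
$\int|q-1|dX=O(a^3/\delta+a\delta^{1-\theta})$. All the errors in
Eq.~\eqref{path} are therefore $o(a^2/\delta)$. Undoing the scaling, we arrive at
the second result.

\begin{theorem}
Let $1<p<4$, and let $w$ and the soliton be as above. As $V\to\infty$, the
soliton emerges at time $T$ on the level $w_+$ with the label
\begin{equation}\label{trans}
V_+=Vq(T)=V+\frac{\kappa\,\Pi(t_*)+o(1)}{A^3},\qquad
\Pi(t)=-3\eps^2\int w_x^3(x,t)\,dx .
\end{equation}
If $w_\pm=0$, its position is
\begin{equation}\label{shift}
X(T)=V(T-t_*)+\frac{\alpha}{A}\int w(x,0)\,dx
+\frac{\beta-\alpha^2}{A^2}\int w^2(x,0)\,dx+o(A^{-2}).
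\end{equation}
\end{theorem}

The change of amplitude implied by Eq.~\eqref{trans} is of order $V^{-1-2/p}$.
Near the outgoing soliton, $u$ differs from the exact soliton profile by only
$O(V^{-3})$, so this change does not depend on how $q$ is defined.

For a pulse, integration by parts gives $\Pi=\frac{d}{dt}\int w^3dx$, and we
recover Eq.~\eqref{intro}. There are two independent checks on the coefficients.
Let $w$ be a small soliton with speed ratio $c\ll1$.
\begin{itemize}
\item For $p=3$, the first term of the shift is $-2c^{-1/6}I_1^2/I_2$ in scaled
units. The displacement of the background in Eq.~\eqref{shelf} is
$M_1=I_1^2/(3I_2)-10/3$. Both agree with Ref.~\cite{MM}. Here $\Pi=0$ by
symmetry, so the change of speed found in that paper is a higher-order effect.
\item For $p=2$, the shift is $4\sqrt c$. This is the leading term of the exact
value $2\ln[(1+\sqrt c)/(1-\sqrt c)]$.
\end{itemize}

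\subsection*{DSW arising from a step}

For a wave in which $\int|w_x|^3dx$ stays bounded as $\eps\to0$, we have
$\Pi=O(\eps^2)$. Then Eq.~\eqref{trans} reduces to the adiabatic relation
$V_+=V$. Hydrodynamic reciprocity \cite{Maiden} would extend this relation to a
DSW.

Let $w_->w_+\ge0$ and $Y(w)=(w-w_+)(w-w_-)^2$. Multiplying Eq.~\eqref{gkdv} by
$Y'(w)$ and integrating by parts, we obtain the exact identity
\begin{equation}\label{prod}
\Pi(t)=\Pi_0+\frac{d}{dt}\int Y(w)\,dx,\qquad
\Pi_0=\int_{w_+}^{w_-}Y(s)V_0'(s)\,ds>0 .
\end{equation}
Suppose that $\int Y(w(x,T))dx\ge0$. This is so if the troughs do not fall below
$w_+$, as in the Gurevich-Pitaevskii picture \cite{GP}. Then
\begin{equation}\label{lower}
\frac1T\int_0^T\Pi(t)\,dt\ge\Pi_0-\frac1T\int Y(w(x,0))\,dx .
\end{equation}
The right-hand side does not contain $\eps$, and for a steep initial step it is
close to $\Pi_0$. For a medium at rest ahead of the step,
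\[
\Pi_0=\frac{12p\,w_-^{p+3}}{(p+1)(p+2)(p+3)} .
\]
We combine this with Eqs.~\eqref{sign} and \eqref{trans}. On average over the
crossing time, a fast soliton leaves such a DSW faster than reciprocity predicts
if $1<p<2$, and slower if $2<p<4$. The coefficient vanishes only in the
integrable case $p=2$.

\section{Conclusion}

We have proved the law of motion of a fast gKdV soliton through an oscillating
background for all $1<p<4$. The effective field exists, as proposed in
Ref.~\cite{Sh}. It is given by Eq.~\eqref{eff} rather than by the maximum of the
pulse, and it enters through the function $C$ rather than through
Eq.~\eqref{old}. The label $q$ is not exactly constant. Its drift
\eqref{law2} leads to the transmission law \eqref{trans}, which distinguishes a
DSW from a smooth wave.

The results are asymptotic in the ratio of the background to the soliton
amplitude. In Theorem 2 the limit $V\to\infty$ is taken at fixed, arbitrarily
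small $\eps$. We make no claim about the opposite order of limits, or about
solitons comparable in height with the DSW.

\section*{Appendix A}

Here we establish the properties of $\Phi$ and compute the constants
\eqref{const}.

The function $f$ is locally of class $C^{2,\sigma}$. At $(b,c)=(0,1)$ the
operator $L$ is invertible on even continuous functions vanishing at infinity.
By the implicit function theorem, $\Phi$ is a $C^{2,\sigma}$ function of $(b,c)$
in the uniform norm. The first integral $\Phi'^2=c\Phi^2-2G(b,\Phi)$ shows that
$\Phi>0$, $|\Phi'|=O(\Phi)$ and $\Phi=O(e^{-|y|/2})$.

The first and second derivatives of $\Phi$ in the parameters solve equations
$L\varphi=O(e^{-|y|/2})$ and $L\varphi=O(e^{-\sigma|y|/2})$, respectively. By the
maximum principle for large $|y|$, they decay at the same rates. Interpolating
between this decay and uniform H\"older continuity, we find that $M$ and $P$ are
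of class $C^{2,\sigma/2}$. So is $C$, by Eq.~\eqref{adiab} and the scaling
$C(b,q)=qC(bq^{-\nu},1)$. The same argument shows that $R_1$ and $R_2$ are $C^1$
in the parameters. They and their parameter derivatives approach their limiting
forms at the rate $e^{-\sigma|y|/4}$.

To find the Taylor coefficients of $M$ it is enough to take $c=1$ and $b>0$. The
variable
\[
Z=\frac{2G}{\Phi^2}=\frac{(b+\Phi)^{p+2}-b^{p+2}-(p+2)b^{p+1}\Phi}{\Phi^2}
\]
increases with $\Phi$, from $f'(b)$ in the tail to $1$ at the crest. We extend
the inverse function by zero for $Z<f'(b)$. By homogeneity, and since $p>1$,
\[
\Phi=Z^\nu\phi(bZ^{-\nu}),\qquad \phi(s)=1-ns-n\nu s^2+o(s^2).
\]
Here $\phi$ is $C^2$ near zero, and $\phi(s)-1+ns=O(s^2)$ for all $s>0$. The mass
is
\[
M=2\int\frac{d\Phi}{\sqrt{1-Z}}
=2\Phi|_{Z=1}+2\int_0^1\big[(1-Z)^{-1/2}-1\big]\prt_Z\Phi\,dZ .
\]
The expansion of $\phi$ may be inserted term by term. On $[\frac12,1]$ this is
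immediate. On $[0,\frac12]$ we integrate by parts and use dominated convergence,
since $Z^{-\nu}$ is integrable. With
\[
\int_0^1Z^{-\nu-1}\big[(1-Z)^{-1/2}-1\big]dZ=B(-\nu,\tfrac12)+\frac1\nu
\]
and scaling in $c$, we obtain
\[
M=I_1c^{\nu-1/2}-2nc^{-1/2}b+mc^{-\nu-1/2}b^2+o(b^2),\qquad
m=-\frac{2\nu n\sqrt\pi\,\Gamma(1-\nu)}{\Gamma(\frac12-\nu)} .
\]
By Eq.~\eqref{ids},
\[
P=\tfrac12I_2c^{2\nu-1/2}-(\nu+\tfrac12)I_1c^{\nu-1/2}b+O(b^2).
\]
Since $f'(0)=f''(0)=0$, Eq.~\eqref{adiab} gives at $b=0$, $q=1$
\[
C_b=\alpha,\qquad
C_{bb}=(1-\nu)\alpha^2+\frac nD+(\nu+\tfrac12)\alpha^2=2\beta .
\]
Finally we use $\prt_cM=\alpha D$ and $\prt_c^2M=(\nu-\frac32)\alpha D$. At $q=1$
this gives $M_1=\alpha^2D-2n$ and
\[
M_2=(\nu-\tfrac32)D\alpha^3+2\alpha\beta D+2n\alpha+2m
=\nu D\alpha^3+3n\alpha+2m=6D\kappa .
\]
The dependence on $q$ follows from $M(b,q)=q^{\nu-1/2}M(bq^{-\nu},1)$.

\section*{Appendix B}

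Here we prove Eq.~\eqref{rem}. Let $L_Q=-\prt_y^2+1-f'(Q)$ and
$\mathcal L=\prt_yL_Q$. Let $Q_c=\prt_c\Phi$ at $(b,c)=(0,1)$, and
$\xi=\dot X-C-\lambda b_1$. In the moving frame,
\begin{equation}\label{z}
z_t=\mathcal Lz+\mathcal N+S,
\end{equation}
where
\begin{align*}
\mathcal N&=\prt_y\big[(\dot X-1)z-f(w+R+z)+f(w+R)+f'(Q)z\big],\\
S&=-R_t+\prt_y\big[\dot XR-R_{yy}-f(w+R)+f(w)\big].
\end{align*}
The difference $r$ solves a linear equation $r_t+(r_{xx}+gr)_x=0$ with bounded
$g$ and $g_x$. Kato's weighted estimates \cite{Kato} then show that
$e^{\mu y}z$ is continuous in time with values in $H^1$, and square integrable
with values in $H^2$.

\emph{The linear problem.} We use the following facts from Ref.~\cite{PW}, valid
in the norm $\|\cdot\|_0$.
\begin{itemize}
\item Since $D\ne0$, the generalized kernel of $\mathcal L$ is spanned by $Q'$
and $Q_c$. We denote the corresponding spectral projection by $\mathcal P$.
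\item If there is no other eigenvalue with nonnegative real part, then
$e^{t\mathcal L}(1-\mathcal P)$ decays exponentially.
\end{itemize}
The spectral condition holds for all our $p$ by the arguments of
Refs.~\cite{PW,Martel}, which we recall.

Let $\mathcal L\varphi=s\varphi$ with $s\neq0$ and $\operatorname{Re}s\ge0$, and
put $v=L_Q\varphi$. One root of the characteristic equation $\varkappa-\varkappa^3=s$
has real part at most $-1$. The other two have positive real parts, except that
one equals $ik_0$ when $s=i(k_0+k_0^3)$ is imaginary. So $\varphi$ decays
exponentially at both ends, apart from a possible term $\varphi_0e^{ik_0y}$ at
$-\infty$. We have
\[
\Big(\tfrac12|v|^2+\operatorname{Re}(s\varphi\bar\varphi')\Big)'
=\operatorname{Re}s\,\big(|\varphi'|^2+(1-f'(Q))|\varphi|^2\big).
\]

If $\operatorname{Re}s>0$, this gives $\int\bar\varphi L_Q\varphi\,dy=0$, and the
eigenvalue equation gives $\int\varphi Q\,dy=0$. For $p<4$ the form of $L_Q$ is
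nonnegative on functions orthogonal to $Q$, and vanishes there only on multiples
of $Q'$ \cite{Wein}. Hence $v=0$ and $\varphi=0$.

If $\operatorname{Re}s=0$, the bracket vanishes identically. Its limit at
$-\infty$ is $\frac12(1+k_0^2)(1+3k_0^2)|\varphi_0|^2$, so $\varphi_0=0$. Put
$\tau=-Q'/Q=\tanh(py/2)$. The symmetric part of $\tau L_Q\prt_y$ has the form
$\frac32\prt_y\tau'\prt_y$ plus a potential, and it annihilates $Q$. Since
$L_Qv'=sv$,
\[
0=\operatorname{Re}\int\tau\bar vL_Qv'\,dy=-\tfrac32\int\tau'Q^2|(v/Q)'|^2dy .
\]
Thus $v$ is a multiple of $Q$. Then $sv=L_Qv'=0$, and again $\varphi=0$.

Now let $z_t=\mathcal Lz+g$ with $z(0)=0$ and $\mathcal Pz=0$. After conjugation
by $e^{\mu y}$, the symbol of $\prt_y-\prt_y^3$ at wave number $k_0$ has real
part $-3\mu k_0^2-\mu(1-\mu^2)$. The energy estimate is therefore
\[
\frac{d}{dt}\|z\|_1^2+\mu\|z\|_2^2\le\mathrm{const}\,(\|z\|_0^2+\|g\|_0^2).
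\]
We bound $\|z\|_0$ by Duhamel's formula and the exponential decay. For some
$\mu_0>0$ this yields
\begin{equation}\label{lin}
\|z(t)\|_1^2+\int_0^te^{-\mu_0(t-s)}\|z\|_2^2\,ds
\le\mathrm{const}\int_0^te^{-\mu_0(t-s)}\|g\|_0^2\,ds .
\end{equation}

\emph{The residual.} Let $\omega$ denote any bound that tends to zero with $\eta$
and $\delta$. The residual $S$ is affine in $\xi$ and $\dot q$. Their
coefficients differ from $Q'$ and $-Q_c$ by at most $\omega$ in $\|\cdot\|_0$.
Let $S_0$ be the value of $S$ at $\xi=\dot q=0$. We claim that
\begin{equation}\label{S0}
\|S_0\|_0\prec\Delta\rho .
\end{equation}
For $y>\ell$ we have $S_0=O(e^{-\sigma y/4})$, and for $y<-\Lambda$ it is
bounded. Both regions contribute negligibly. It suffices to prove
$S_0\prec\Delta\rho$ pointwise for $-\Lambda\le y\le\ell$.

From $w_t=O(a\delta^3\rho)$ we get $\dot b_j=\dot Xb_{j+1}+O(a\delta^3\rho)$.
Also $f'(b)=O(\delta^2)$, $C-q=O(a)$ and $R_1-R_1^0=O(a)$. Hence
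\begin{equation}\label{Rt}
R_t=b_1(C-f'(b))\Phi_b+b_2\,qR_1^0+O_*(\Delta\rho).
\end{equation}
Put $\zeta=w+R-U$, so that $\zeta,\zeta_y\prec a\delta\rho$. By Eq.~\eqref{Phi},
the bracket in $S_0$ equals
\begin{equation}\label{br}
\lambda b_1R+L(b_1R_1+b_2R_2)-(f'(U)-f'(b))(w-b)-N(U,\zeta)+N(b,w-b).
\end{equation}
The derivative of the last term is $(f'(w)-f'(b))w_y\prec a^2\delta^2\rho$. Next,
\[
\prt_yN(U,\zeta)=\big[f'(U+\zeta)-f'(U)\big]\zeta_y
+\big[f'(U+\zeta)-f'(U)-f''(U)\zeta\big]\Phi' .
\]
The first product is $O_*(a^2\delta^2\rho)$. For the second we use the inequality
\begin{equation}\label{ineq}
|f''(U+\zeta)-f''(U)|\le\mathrm{const}\,|\zeta|(|U|+|\zeta|)^{p-2},
\end{equation}
which follows by treating $|\zeta|\le|U|/2$ and $|\zeta|>|U|/2$ separately. Since
$|\Phi'|=O(|U|+a)$, the second product is
\[
O(\zeta^2+a|\zeta|^p)\prec(a^2\delta^2+a\delta^{2+p})\rho\le\Delta\rho .
\]

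In the remaining terms of Eq.~\eqref{br} we make three replacements, each of
which changes the $y$-derivative by $O_*(\Delta\rho)$.
\begin{itemize}
\item We replace $\lambda b_1R$ by $\lambda b_1\Phi$.
\item We replace $w-b$ by $b_1y+\frac12b_2y^2$, using Eq.~\eqref{bj}.
\item We set $b=0$ in the coefficient of $b_2$. This is allowed because
$f'(U)-f'(\Phi^0)$ and its derivative are $O(a)$. For the derivative, apply
Eq.~\eqref{ineq} at the point $\Phi^0$ and use $|(\Phi^0)'|=O(\Phi^0)$.
\end{itemize}
By Eqs.~\eqref{R1} and \eqref{R2}, the derivative of what is left cancels the two
main terms of Eq.~\eqref{Rt}. This proves Eq.~\eqref{S0}.

\emph{The nonlinear problem.} We define $X(t)$ and $q(t)$ by the condition
$\mathcal Pz=0$. It holds at $t=0$, where $z=0$. While Eq.~\eqref{stop} holds and
$\|z\|_1\le\eta$, the derivatives of $z$ in $X$ and $q$ are within $\omega$ of
$Q'$ and $-Q_c$. The implicit function theorem therefore continues $X$ and $q$ as
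$C^1$ functions.

Under Eq.~\eqref{stop}, the quantities $z$, $w+R-Q$ and $(w+R-Q)_y$ are uniformly
small. We write
\[
\mathcal N=\big[\dot X-1-f'(u)+f'(Q)\big]z_y
-\Big[(w+R)_y\int_0^1f''(w+R+sz)\,ds-f''(Q)Q'\Big]z .
\]
Hence $\|\mathcal N\|_0\le(\omega+2|\xi|)\|z\|_1$. Applying $\mathcal P$ to
Eq.~\eqref{z} gives $\mathcal P(\mathcal N+S)=0$, and so
\[
|\xi|+|\dot q|+\|\mathcal N+S\|_0\le\omega\|z\|_1+\mathrm{const}\,\|S_0\|_0 .
\]
We insert this into Eq.~\eqref{lin} and absorb the term with $\omega$ into the
left-hand side. Since $\frac12\le\dot X\le2$, we have
$\rho(X(s))\le e^{2K\delta(t-s)}\rho(X(t))$. For small $\delta$ the right-hand
side is then $O_*(\Delta^2\rho^2)$. In particular $\|z\|_1$ never reaches $\eta$,
and Eq.~\eqref{rem} follows.

\end{document}
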